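\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dx{\,{\rm d}}
\def\re{{\rm e}}
\def\Op{\mathrm{Op}}
\def\Ce{\mathcal C_\eps}
\def\Le{\mathfrak L_\eps}
\def\Q{\mathcal Q_\eps}
\def\De{\mathcal D_\eps}
\def\Ho{\mathfrak H}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\F{\mathcal F}
\def\W{\mathsf W}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bx{\mathbf x}

\title{Magnetic Neumann Laplacian on a sharp cone of arbitrary section:\\ expansions uniform in the eigenvalue index}
\author{Claude}
\date{Autonomous unpublished manuscript}

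\begin{document}
\maketitle

\begin{abstract}
We study the Neumann Laplacian with constant magnetic field on the cone of section $\eps\omega$, where $\omega$ is any bounded Lipschitz domain of the plane and $\eps\to0$. We describe, to all orders in $\eps$, all the eigenvalues lying in an energy window independent of $\eps$. They are simple, their number is of order $\eps^{-1}$, and they obey a Bohr--Sommerfeld rule. As a consequence, the $n$-th eigenvalue has a full expansion in powers of $\eps$, with coefficients polynomial in $n$ and remainders uniform in $n$. The main term involves the torsional rigidity of $\omega$. This answers a question of Bonnaillie-No\"el, Dauge, Popoff and Raymond.
\end{abstract}

\section{Introduction}

\subsection{Definition of the main operator}
Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary. For $\eps>0$ we set
$$\Ce=\{\bx=(x',z)\in\R^2\times\R:\ z>0,\ x'\in\eps z\,\omega\}.$$
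We fix a constant field $\bB=(B_1,B_2,B_3)\neq0$ and the potential $\bA=\frac12\bB\times\bx$. Let $\Le$ be the self-adjoint operator given by the form
$$\mathfrak Q(u)=\int_{\Ce}|(-i\nabla+\bA)u|^2\dx\bx,\qquad
H^1_{\bA}(\Ce)=\{u\in L^2(\Ce):\ (-i\nabla+\bA)u\in L^2(\Ce)\}.$$
Its $n$-th min-max value is denoted by $\lambda_n(\eps)$, $n\geq1$. The circular cone of aperture $\alpha$ is obtained when $\omega$ is the disk $\{|y|<\frac12\}$ and $\eps=2\tan\frac\alpha2$. All the constants below may depend on $\omega$ and $\bB$.

\subsection{Expression in spherical coordinates}
Let ${\rm d}\nu=|\omega|^{-1}{\rm d}y$, let $\bar y=\int_\omega y\dx\nu$ be the centroid, and write
$$y^\perp=(-y_2,y_1),\qquad \ell(y)=B_1(y_2-\bar y_2)-B_2(y_1-\bar y_1),\qquad c_\eps=1+\eps^2|y|^2,\qquad D=-i\partial .$$
We change variables and unknown function according to
\begin{equation}\label{change}
\bx=\frac{\rho}{\eps}\,\frac{(\eps y,1)}{\sqrt{c_\eps}},\qquad u(\bx)=\rho^{-1}\re^{i\rho^2\ell(y)/2\eps}\,\psi(\rho,y),\qquad \rho>0,\ y\in\omega,
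\end{equation}
and we extend $\psi$ to an odd function of $\rho\in\R$. By Appendix \ref{A}, up to a common constant factor, $\|u\|^2$ and $\mathfrak Q(u)$ become $\|\psi\|_\eps^2=\int_{\R\times\omega}|\psi|^2m_\eps\dx\rho\dx\nu$ and
\begin{equation}\label{Q}
\Q(\psi)=\int_{\R\times\omega}\Big(|(\eps D_\rho+\rho\ell)\psi|^2+\rho^{-2}|(D_y+\rho^2a_\eps)\psi|^2_{G_\eps}\Big)m_\eps\dx\rho\dx\nu .
\end{equation}
Here $|v|^2_{G}=Gv\cdot\bar v$ and
$$m_\eps=c_\eps^{-3/2},\qquad G_\eps=c_\eps({\rm Id}+\eps^2yy^{\sf T}),\qquad a_\eps=\frac{B_3y^\perp+\eps|y|^2\nabla\ell}{2c_\eps}.$$
The form domain $\De$ consists of the odd $\psi$ such that $\|\psi\|_{\mathcal Q}^2:=\Q(\psi)+\|\psi\|^2_\eps$ is finite. Norms without index are $L^2$ norms without the weight $m_\eps=1+O(\eps^2)$.

For $X=(\rho,\xi)\in\R^2$ with $\rho\neq0$, let $\mu_1(X)\leq\mu_2(X)\leq\dots$ be the eigenvalues of the form
$$\mathfrak q_X(v)=\int_\omega\Big((\xi+\rho\ell)^2|v|^2+\rho^{-2}|(D_y+\rho^2a_0)v|^2\Big)\dx\nu,\qquad v\in H^1(\omega).$$
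They are even in $X$, and they are the band functions of the magnetic Neumann Laplacian on the cylinder $Z_\rho=\rho\omega\times\R$. We set $\mu_1(0,\xi)=\xi^2$ and $\mu_2(0,\xi)=+\infty$.

\subsection{Motivation and main result}
The third critical field of a superconductor is governed by the ground energy of a magnetic Neumann Laplacian (see \cite{FH10}). For a sample with corners, this energy is given at main order by model operators on sectors, wedges and cones (see \cite{BDP}). Thin sectors were analyzed by Bonnaillie \cite{Bon05}. Recent results in the plane concern general convex sectors \cite{KS} and peaks \cite{Ko}. For the circular cone, Bonnaillie-No\"el and Raymond proved in \cite{BR13} (axial field) and \cite{BR15} (unit field at an angle $\beta$ with the axis) that, for each \emph{fixed} $n$,
\begin{equation}\label{BR}
\lambda_n\underset{\alpha\to0}{\sim}\alpha\sum_{j\geq0}\gamma^\circ_{j,n}\alpha^j,\qquad \gamma^\circ_{0,n}=\frac{4n-1}{2^{5/2}}\sqrt{1+\sin^2\beta}.
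\end{equation}
For other sections, the best result known to us is the upper bound of Bonnaillie-No\"el, Dauge, Popoff and Raymond \cite[Theorem 1.2]{BDPR}: for all $n\geq1$ and $\eps>0$,
\begin{equation}\label{BDPR}
\lambda_n(\eps)\leq(4n-1)\,\eps\,\kappa_{\rm lin},\qquad
\kappa_{\rm lin}^2=\int_\omega(B_1y_2-B_2y_1)^2\dx\nu+B_3^2\min_{\substack{a\text{ linear}\\ {\rm curl}\,a=1}}\int_\omega|a|^2\dx\nu .
\end{equation}
These authors leave open whether \eqref{BDPR} is the first term of an asymptotic expansion. We settle this point as part of a wider question:
\begin{center}
``What is the spectrum of a sharp cone in an energy window which does not shrink with $\eps$?''
\end{center}
The answer involves the positive constants
\begin{equation}\label{kappa}
\tau=\min_{\phi\in H^1(\omega,\R)}\int_\omega\big|\tfrac12y^\perp+\nabla\phi\big|^2\dx\nu,\qquad
\kappa=\Big(\int_\omega\ell^2\dx\nu+B_3^2\,\tau\Big)^{1/2}.
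\end{equation}
If $\omega$ is simply connected, $\tau$ is the mean value of the solution of $-\Delta v=1$, $v|_{\partial\omega}=0$, that is, the torsional rigidity per unit area. This quantity is known to govern planar domains in weak magnetic fields (see \cite{FH19}).

To define the window, let $E_\infty=\liminf_{\rho\to+\infty}\inf_\xi\mu_1(\rho,\xi)$ and
$$E_*=\sup\big\{E\leq\min(E_\infty,\ \inf\mu_2):\ \mu_1\text{ has no critical value in }(0,E)\big\}.$$
Thus the window stops only when one meets states coming from infinity, a second band, or a second critical point of the first band.

\begin{proposition}\label{bands}
The function $\mu_1$ is smooth on the open set $\{\mu_1<\mu_2\}$, and
\begin{equation}\label{taylor}
\mu_1(X)=\xi^2+\kappa^2\rho^2+O(|X|^4)\qquad(X\to0).
\end{equation}
We have $0<E_*<+\infty$. For $0<E<E_*$, the set $\{\mu_1\leq E\}$ is diffeomorphic to a closed disk.
\end{proposition}

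Let $\mathcal A(E)$ be the area of $\{X\in\R^2:\mu_1(X)<E\}$, and $s_*=\mathcal A(E_*)/\pi\in(0,+\infty]$. We can now state our main result.

\begin{theorem}\label{main}
There exist real functions $F_j\in C^\infty([0,s_*))$, $j\geq0$, with the following property. For all $s_0\in(0,s_*)$ and $J\geq0$, there exist $\eps_0,C>0$ such that, for $\eps\in(0,\eps_0)$ and for \emph{all} $n\geq1$ with $(4n-1)\eps\leq s_0$, the number $\lambda_n(\eps)$ is a simple eigenvalue of $\Le$ below the essential spectrum, and
\begin{equation}\label{BS}
\Big|\lambda_n(\eps)-\sum_{j=0}^J\eps^jF_j\big((4n-1)\eps\big)\Big|\leq C\eps^{J+1}.
\end{equation}
The function $F_0$ is the diffeomorphism of $[0,s_*)$ onto $[0,E_*)$ given by $\mathcal A(F_0(s))=\pi s$. Moreover $F_0'(0)=\kappa$ and $F_1(0)=0$.
\end{theorem}

\begin{corollary}\label{cor}
There exist coefficients $\gamma_{j,n}$, polynomial in $n$ of degree at most $j+1$, and constants $C_J$ such that, for all $J\geq0$, $n\geq1$ and $\eps>0$,
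$$\Big|\lambda_n(\eps)-\eps\sum_{j=0}^J\gamma_{j,n}\eps^j\Big|\leq C_J\,(n\eps)^{J+2},\qquad\text{with}\quad\gamma_{0,n}=(4n-1)\kappa .$$
If $\omega=-\omega$, then $\gamma_{j,n}=0$ for all odd $j$, whatever the direction of $\bB$.
\end{corollary}

\begin{remark}
For the disk of radius $\frac12$ and $\bB=(0,\sin\beta,\cos\beta)$ we have $\tau=\frac1{32}$ and $\int\ell^2\dx\nu=\frac1{16}\sin^2\beta$. We recover \eqref{BR}, now uniformly in $n$, and we find that $\gamma^\circ_{j,n}=0$ for odd $j$. Even for this section, Theorem \ref{main} goes further: \eqref{BR} concerns a bounded number of eigenvalues, of size $O(\eps)$, whereas \eqref{BS} gives the whole spectrum below any fixed $E\in(0,E_*)$. This spectrum consists of $\mathcal A(E)/(4\pi\eps)+O(1)$ eigenvalues. We make no claim above $E_*$.
\end{remark}

\begin{remark}
The bound \eqref{BDPR} is in general not asymptotically sharp. We have $\kappa\leq\kappa_{\rm lin}$, with equality if and only if $B_1\bar y_2=B_2\bar y_1$ and either $B_3=0$ or the optimal field in the definition of $\tau$ is linear. A linear field of curl $1$ is optimal exactly when it is divergence free and tangent to $\partial\omega$. This means that it equals $(\nabla q)^\perp$, where $q$ is a quadratic form which is constant on each component of $\partial\omega$. These components are Jordan curves. Hence this case occurs exactly when $\omega$ is bounded by one ellipse, or by two homothetic ellipses, centered at $0$. For instance, for the centered equilateral triangle of side $1$ and $\bB=(0,0,1)$, one finds $\kappa^2=\frac1{80}$ and $\kappa^2_{\rm lin}=\frac1{48}$.
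\end{remark}

\begin{remark}
In principal axes centered at $\bar y$, let $v_k=\int y_k^2\dx\nu$. The trial field $(-v_1y_2,v_2y_1)/(v_1+v_2)$ gives $\tau\leq v_1v_2/(v_1+v_2)<\min(v_1,v_2)$. Therefore, when $|\bB|$ is fixed, $\kappa$ is minimal exactly for axial fields. This extends to every section an observation made in \cite{BR15} for the disk.
\end{remark}

\subsection{Strategy of the proof and organization of the paper}
We regard \eqref{Q} as a semiclassical problem in $\rho$, with parameter $\eps$ and operator-valued symbol $\mathfrak q_X$. Reducing such a problem to a scalar one by an intertwining symbol is a known method of adiabatic theory (see \cite{PST,DGR}, and \cite{BFRV} for magnetic Laplacians). Here the obstacle is the factor $\rho^{-2}$: the symbol is singular on a line which every classical trajectory crosses. We remove this singularity by multiplying the non-constant transverse modes by $\rho^2$. We only use the equations in weak form, so that no elliptic regularity is needed on $\omega$.

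Section \ref{S2} treats the band functions and proves Proposition \ref{bands}. In Section \ref{S3} we construct a space of quasimodes of dimension of order $\eps^{-1}$. In Section \ref{S4} we bound $\Q$ from below on the orthogonal complement of this space, using coherent states in the spirit of \cite{Lieb}. This step replaces the Agmon and commutator estimates of \cite{BR15}. Section \ref{S5} concludes by the min-max principle. Appendix \ref{A} contains the change of variables. Appendix \ref{B} recalls the semiclassical calculus and proves the version of the classical one-dimensional normal form that we need.

\section{Band functions}\label{S2}

\subsection{Removing the singularity at the vertex}
\begin{notation}
Let $V=H^1(\omega)$ and let $V'$ be its antidual. The bracket $\langle\cdot,\cdot\rangle$ extends the scalar product of $L^2(\omega,{\rm d}\nu)$. We set
$$\Pi v=\langle v,1\rangle,\qquad S=\Pi+\rho^2(1-\Pi).$$
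We define symmetric bounded operators from $V$ to $V'$, smooth in $\eps\in\R$, by
\begin{gather*}
\langle L_\eps u,v\rangle=\int_\omega G_\eps Du\cdot\overline{Dv}\;m_\eps\dx\nu,\qquad
\langle M_\eps u,v\rangle=\int_\omega G_\eps a_\eps\cdot(u\,\overline{Dv}+\bar v\,Du)\,m_\eps\dx\nu,\\
K_\eps(X)=M_\eps+m_\eps\big((\xi+\rho\ell)^2+\rho^2|a_\eps|^2_{G_\eps}\big).
\end{gather*}
\end{notation}
Then $\mathfrak q_X$ is the form of $\rho^{-2}L_0+K_0(X)$, and
\begin{equation}\label{LS}
L_\eps S=SL_\eps=\rho^2L_\eps,\qquad \langle M_\eps1,1\rangle=0 .
\end{equation}

\begin{lemma}\label{fiber}
The function $\mu_1$ is continuous on $\R^2$, smooth on the open set $\{\mu_1<\mu_2\}$, and satisfies \eqref{taylor}. On this set, the operator
$$T(X)=L_0+(K_0(X)-\mu_1(X))S:\ V\to V'$$
has a one-dimensional kernel. Locally in $X$, this kernel is spanned by a smooth $w(X)$ such that $e=Sw$ has $L^2$ norm $1$. The range of $T(X)$ is $\{R\in V':\langle R,e(X)\rangle=0\}$.
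\end{lemma}
\begin{proof}
For $\rho\neq0$, $S$ is invertible and $T=(\rho^{-2}L_0+K_0-\mu_1)S$. The assertions then follow from regular perturbation theory and the Fredholm alternative, and $e$ is a normalized ground state of $\mathfrak q_X$.

Since $\mathfrak q_X(v)\geq\frac12\rho^{-2}\|\nabla v\|^2-C\rho^2\|v\|^2$ and $\omega$ is connected, we have, with $c>0$,
\begin{equation}\label{mu2}
\mu_2(X)\geq c\rho^{-2}-C\rho^2 .
\end{equation}
Let $\phi$ be the real minimizer of $\|a_0+\nabla\phi\|$ with $\Pi\phi=0$. Its Euler equation reads $M_01=-L_0(i\phi)$. At a point $X_0=(0,\xi_0)$ we thus have
$$T(X_0)v=L_0v+M_0\Pi v=L_0(v-i\phi\,\Pi v).$$
The kernel is spanned by $1+i\phi$, for which $e=1$, and the range is $\{R:\langle R,1\rangle=0\}$.

Consider the system
$$\big(L_0+(K_0(X)-\mu)S\big)w=0,\qquad \Pi w=1,$$
in the unknown $(w,\mu)\in V\times\mathbb C$. At $X_0$ it has the solution $(1+i\phi,\xi_0^2)$. The linearization there is $(\dot w,\dot\mu)\mapsto(T(X_0)\dot w-\dot\mu,\Pi\dot w)$, an isomorphism onto $V'\times\mathbb C$. The implicit function theorem gives a smooth solution for $X$ near $X_0$. For $\rho\neq0$, $\mu(X)$ is an eigenvalue of $\mathfrak q_X$ with eigenfunction $Sw$, so $\mu=\mu_1$ near $X_0$ by \eqref{mu2}. Dividing $w$ by $\|Sw\|$ gives the required section.

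Finally take $X_0=0$. The solution of the system is even in $X$ by uniqueness, so $Sw=1+i\rho^2\phi+O(|X|^4)$ in $V$. We pair the equation with $1$ and use $\int\ell\dx\nu=0$:
$$\mu_1=\langle K_0Sw,1\rangle=\xi^2+\rho^2\int_\omega\big(\ell^2+|a_0|^2+a_0\cdot\nabla\phi\big)\dx\nu+O(|X|^4).$$
Since $\int a_0\cdot(a_0+\nabla\phi)\dx\nu=\|a_0+\nabla\phi\|^2=B_3^2\tau$, this is \eqref{taylor}.
\end{proof}

\subsection{Large sections and proof of Proposition \ref{bands}}
On $Z_\rho$ we may use the potential $(\frac12B_3x'^\perp,\rho\,\ell(x'/\rho))$, whose curl is $\bB$. A Fourier transform in $z$ and the scaling $x'=\rho y$ then show that
\begin{equation}\label{cyl}
\inf_{u\in H^1_{\bA}(Z_\rho)\setminus\{0\}}\frac{\|(-i\nabla+\bA)u\|^2}{\|u\|^2}=\inf_{\xi\in\R}\mu_1(\rho,\xi).
\end{equation}

\begin{lemma}\label{infty}
We have $E_\infty>0$.
\end{lemma}
\begin{proof}
Let $u\in H^1_{\bA}(Z_\rho)$ and let $\mathsf d$ be the distance to $\partial Z_\rho$. The magnetic Neumann ground energy of a unit ball is positive since $\bB\neq0$, and it does not depend on the center. Integrating the corresponding inequality over all centers in $\{\mathsf d>1\}$ gives
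$$\int_{\{\mathsf d>2\}}|u|^2\dx\bx\leq C\|(-i\nabla+\bA)u\|^2 .$$
Since $\omega$ is Lipschitz, for all small $\delta>0$ and $v\in H^1(\omega)$ we have
$$\int_\omega|v|^2\leq C\int_{\{{\rm dist}(\cdot,\partial\omega)>\delta\}}|v|^2+C\delta^2\int_\omega|\nabla v|^2 .$$
To see this, compare $v$, in each boundary chart, with its inward translate by a large fixed multiple of $\delta$. We apply this inequality to $v(y)=|u|(\rho y,z)$ with $\delta=2/\rho$, and we integrate in $z$. With the diamagnetic inequality we get $\|u\|^2\leq C\|(-i\nabla+\bA)u\|^2$, uniformly for large $\rho$. We conclude by \eqref{cyl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bands}]
Suppose that $\rho\neq0$, $v\neq0$ and $\mathfrak q_X(v)=0$. Then $|v|$ is constant. The first term of $\mathfrak q_X$ forces $\ell=0$, and the second one forces ${\rm curl}\,a_0=B_3=0$. This contradicts $\bB\neq0$. Hence $\mu_1$ vanishes only at the origin.

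We have $\mu_1\geq(|\xi|-|\rho|\,\|\ell\|_\infty)_+^2$, so $\{\mu_1\leq E\}$ is compact for $E<E_\infty$. By Lemma \ref{infty}, these sets shrink to $\{0\}$ as $E\to0$. With \eqref{mu2} and $\mu_2\geq\mu_1$, this gives $\inf\mu_2>0$. By \eqref{taylor} the origin is an isolated critical point, so $0<E_*\leq\inf\mu_2<+\infty$.

For $0<E<E_*$, the only critical point in the compact set $\{\mu_1\leq E\}$ is a non-degenerate minimum. By Morse theory this set is a disk.
\end{proof}

\section{Formal series in $\eps$}\label{S3}
We denote by $\Op$ the Weyl quantization in the variable $\rho$ with parameter $\eps$, and by $\#$ the Moyal product. For a vector $v$, $v^*$ is the linear form $\langle\cdot,v\rangle$. The product $\#$ preserves symbols which are even in $X$, and the corresponding operators preserve parity in $\rho$. The open set $\Omega=\{\mu_1<E_*\}$ is an increasing union of disks, hence contractible.

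\subsection{The effective symbol}
\begin{proposition}\label{formal}
There exist formal series $w=\sum_{j\geq0}\eps^jw_j$ and $p=\sum_{j\geq0}\eps^jp_j$, with even coefficients $w_j\in C^\infty(\Omega,V)$ and $p_j\in C^\infty(\Omega,\R)$, such that $p_0=\mu_1$ and
\begin{equation}\label{inter}
(L_\eps+K_\eps\#S)\#w=m_\eps S\#w\#p,\qquad (S\#w)^*\#(m_\eps S\#w)=1 .
\end{equation}
\end{proposition}
\begin{proof}
We expand $L_\eps$, $K_\eps$ and $m_\eps$ in powers of $\eps$.

\emph{Term in $\eps^0$.} We need $Tw_0=0$ and $\|Sw_0\|=1$. By Lemma \ref{fiber}, $\ker T$ is a smooth line bundle over the contractible set $\Omega$, so there is a global smooth solution $\tilde w$. Since $T$ and $S$ are even, $\tilde w(-X)=\re^{i\vartheta(X)}\tilde w(X)$ with $\vartheta$ smooth, real and $\vartheta(0)=0$. The function $\vartheta(X)+\vartheta(-X)$ is continuous with values in $2\pi\mathbb Z$, so it vanishes. Therefore $w_0=\re^{i\vartheta/2}\tilde w$ is even. From now on, $e=Sw_0$.

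\emph{Term in $\eps^j$, $j\geq1$.} The equations read
$$Tw_j=p_je+R_j,\qquad 2\Re\langle Sw_j,e\rangle=r_j,$$
where $R_j\in C^\infty(\Omega,V')$ and $r_j\in C^\infty(\Omega)$ are even and depend only on the previous steps. The function $r_j$ is real, because $(S\#v)^*\#(m_\eps S\#v)$ is real for every formal series $v$. We take $p_j=-\langle R_j,e\rangle$. By Lemma \ref{fiber}, the map $v\mapsto(Tv,\langle Sv,e\rangle)$ is an isomorphism from $V$ onto $\{R:\langle R,e\rangle=0\}\times\mathbb C$, and it depends smoothly on $X$. So the first equation has a unique solution with $\langle Sw_j,e\rangle=r_j/2$. This solution is smooth and even.

\emph{Reality of $p$.} We multiply the first equation of \eqref{inter} on the left by $(S\#w)^*$. By \eqref{LS} and the second equation,
$$p=w^*\#(\rho^2L_\eps+S\#K_\eps\#S)\#w .$$
The middle factor is symmetric, so $p$ is real.
\end{proof}

\subsection{Quasimodes}\label{S32}
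Fix $J\geq1$ and $0<s_0<s_1<s_2<s_*$. Let $F_0$ be given by Lemma \ref{classical}, and put $\Omega'=\{\mu_1<F_0(s_2)\}$. We truncate $w$ and $p$ after the order $J$, and multiply them by a real even function of $C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega'}$. This gives symbols $w^{[J]}$ and $p^{[J]}$ on $\R^2$.

Proposition \ref{normal}, applied to $P=\Op(p^{[J]})$, provides a unitary operator $\U$ and functions $F_1,\dots,F_J$. We set
$$\Ho=\eps^2D_\rho^2+\rho^2,\qquad\Lambda=\sum_{j=0}^J\eps^jF_j(\Ho),\qquad \I=S\,\Op(w^{[J]})\,\U .$$
The operator $\Op(w^{[J]})$ has a Schwartz kernel, so it maps $L^2(\R)$ into $\mathcal S(\R,V)$. Let $f_n$ be the $n$-th \emph{odd} normalized eigenfunction of $\Ho$; its eigenvalue is $(4n-1)\eps$. We define
$$\F={\rm span}\{f_n:\ (4n-1)\eps\leq s_1\}.$$

\begin{proposition}\label{quasi}
We have $\I\F\subset\De$. For $\eps$ small, $f,g\in\F$ and $\psi\in\De$,
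\begin{align}
|\langle\I f,\I g\rangle_\eps-\langle f,g\rangle|&\leq C\eps^{J+1}\|f\|\,\|g\|,\label{q1}\\
|\Q(\I f,\psi)-\langle\I\Lambda f,\psi\rangle_\eps|&\leq C\eps^{J+1}\|f\|\,\|\psi\|_{\mathcal Q}.\label{q2}
\end{align}
\end{proposition}
\begin{proof}
The inequality $|D_y\psi|\leq|(D_y+\rho^2a_\eps)\psi|+C\rho^2|\psi|$ implies
\begin{equation}\label{weight}
\|(1+\rho^2)^{-1}\psi\|_{L^2(\R,V)}\leq C\|\psi\|_{\mathcal Q}.
\end{equation}
Let $v\in\mathcal S(\R,V)$ be odd. Then $(D_y+\rho^2a_\eps)Sv=\rho^2(D_yv+a_\eps Sv)$, so $Sv\in\De$. Integrating by parts in $\rho$, we obtain
\begin{equation}\label{weak}
\Q(Sv,\psi)=\int_\R\big\langle L_\eps v+\Op(K_\eps)Sv,\psi\big\rangle\dx\rho .
\end{equation}
Put $\mathcal J=S\,\Op(w^{[J]})$ and consider the operators
$$\mathcal R_1=\mathcal J^*m_\eps\mathcal J-1,\qquad
\mathcal R_2=(1+\rho^2)\big(L_\eps\Op(w^{[J]})+\Op(K_\eps)\mathcal J-m_\eps\mathcal JP\big).$$
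They have classical symbols, with values in $\mathbb C$ and $V'$ respectively. By \eqref{inter}, the terms of order at most $J$ of these symbols vanish on $\Omega'$.

Take $\theta\in C_c^\infty((-\infty,s_2))$ equal to $1$ on $[0,s_1]$. By Proposition \ref{normal}(i), all the terms of the symbol of $\mathcal Z=\U\theta(\Ho)\U^*$ are supported in $\Omega'$. Hence $\mathcal R_1\mathcal Z$ and $\mathcal R_2\mathcal Z$ are $O(\eps^{J+1})$ as operators from $L^2(\R)$ to $L^2(\R)$ and $L^2(\R,V')$ respectively. For $f\in\F$ we have $\mathcal Z\U f=\U f$. This proves \eqref{q1}. With \eqref{weight} and \eqref{weak}, it also proves \eqref{q2} with $\mathcal JP\U f$ in place of $\I\Lambda f$. Since $\mathcal J$ is uniformly bounded in $L^2$, Proposition \ref{normal}(ii) allows the replacement.
\end{proof}

\section{Lower bounds and phase space localization}\label{S4}
We now show that $\I\F$ accounts for all the states of low energy.

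\subsection{Estimate far from the vertex}
\begin{lemma}\label{far}
Let $0<E<E_\infty$. There exist $R,\eps_0>0$ such that $\mathfrak Q(u)\geq E\|u\|^2$ for $\eps\in(0,\eps_0)$ and all $u\in H^1_{\bA}(\Ce)$ supported in $\{\eps|\bx|\geq R\}$.
\end{lemma}
\begin{proof}
Take $E'\in(E,E_\infty)$, and $R$ such that \eqref{cyl} is at least $E'$ for $\rho\geq R/2$. By the IMS formula, up to an error $CR_1^{-2}\|u\|^2$, we may assume that $u$ is supported in a ball $B(\bx_0,R_1)$, where $\bx_0=(x_0',z_0)\in\Ce$ and $\eps|\bx_0|\geq R$. We fix $R_1$ such that $CR_1^{-2}<(E'-E)/2$. For $\eps$ small we have $\eps z_0\geq R/2$ and $|x_0'|\leq C\eps z_0$.

The map $\Theta(x',z)=(zx'/z_0,z)$ fixes $\bx_0$ and sends $Z_{\eps z_0}\cap\{z>0\}$ onto $\Ce$. On $B(\bx_0,2R_1)$ its differential is ${\rm Id}+O(\eps)$, uniformly in $\bx_0$, and $u\circ\Theta$ is supported in this ball. The pull-back of $\bA$ has curl $\bB+O(\eps)$ there. By the Poincar\'e lemma it equals $\bA+\nabla\varphi+O(\eps)$ on the ball, for some real function $\varphi$. Applying \eqref{cyl} to $\re^{i\varphi}\,u\circ\Theta$, we get $\mathfrak Q(u)\geq(E'-C\eps)\|u\|^2$, and the lemma follows.
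\end{proof}

\subsection{Decomposition into wave packets}
\begin{lemma}\label{garding}
Let $0<E<E_*$ and let $\zeta\in C_c^\infty(\Omega,\R)$ equal $1$ on $\{\mu_1\leq E\}$. For $\eps$ small and all $\psi\in\De$,
$$(1+C\sqrt\eps)\,\Q(\psi)+E\,\|\Op(\zeta e^*)\psi\|^2\geq(E-C\sqrt\eps)\|\psi\|^2 .$$
\end{lemma}
\begin{proof}
Let $g\in C_c^\infty((-1,1),\R)$ with $\|g\|=1$. We put $g_r(\rho)=\eps^{-1/4}g((\rho-r)/\sqrt\eps)$ and
$$\W\psi(r,\xi)=(2\pi\eps)^{-1/2}\int_\R\re^{-i\xi\rho/\eps}g_r(\rho)\psi(\rho,\cdot)\dx\rho .$$
Since $\int g_r(\rho)^2\dx r=1$, we have $\int\|g_r\psi\|^2\dx r=\|\psi\|^2$, and the IMS formula reads
\begin{equation}\label{IMS}
\int_\R\Q(g_r\psi)\dx r=\Q(\psi)+\eps\|g'\|^2\|\psi\|_\eps^2 .
\end{equation}
Here the expression \eqref{Q} is also used for functions which are not odd.

Let $b=\zeta^2ee^*$. This is a smooth, compactly supported symbol whose values are non-negative operators on $L^2(\omega)$. The Weyl symbol of $\W^*b\W$ is the convolution of $b$ with $\eps^{-1}W_g(\cdot/\sqrt\eps)$, where the Wigner function $W_g$ of $g$ is a Schwartz function of integral $1$. It differs from $b$ by $O(\sqrt\eps)$, together with all derivatives. Therefore
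\begin{equation}\label{wick}
\iint\langle b\,\W\psi,\W\psi\rangle\dx r\dx\xi=\|\Op(\zeta e^*)\psi\|^2+O(\sqrt\eps)\|\psi\|^2 .
\end{equation}
At each $X$ with $\rho\neq0$, either $\mu_1(X)\geq E$, or $\zeta(X)=1$ and $\mu_2(X)\geq E$. In both cases,
\begin{equation}\label{pointwise}
\mathfrak q_X(v)+E\langle b(X)v,v\rangle\geq E\|v\|^2,\qquad v\in V.
\end{equation}

Let $R$ be given by Lemma \ref{far} and suppose first that $0<|r|\leq R+1$. We freeze the coefficients at $\hat r=r+{\rm sgn}(r)\sqrt\eps$. On the support of $g_r$,
$$|\rho|\leq|\hat r|,\qquad|\rho-\hat r|\leq2\sqrt\eps,\qquad|\rho^2a_\eps-\hat r^2a_0|\leq C\sqrt\eps\,|\hat r| .$$
Since $G_\eps\geq{\rm Id}$, the function $\psi_r=g_r\psi$ satisfies pointwise
\begin{align*}
|\hat r|^{-1}|(D_y+\hat r^2a_0)\psi_r|&\leq|\rho|^{-1}|(D_y+\rho^2a_\eps)\psi_r|_{G_\eps}+C\sqrt\eps\,|\psi_r|,\\
|(\eps D_\rho+\hat r\ell)\psi_r|&\leq|(\eps D_\rho+\rho\ell)\psi_r|+C\sqrt\eps\,|\psi_r| .
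\end{align*}
The constants are uniform as $r\to0$. We square, integrate and use the Plancherel formula:
$$\int_\R\mathfrak q_{(\hat r,\xi)}\big(\W\psi(r,\xi)\big)\dx\xi\leq(1+C\sqrt\eps)\Q(\psi_r)+C\sqrt\eps\,\|\psi_r\|^2 .$$
With \eqref{pointwise} and $b(\hat r,\xi)=b(r,\xi)+O(\sqrt\eps)$, this gives
$$(1+C\sqrt\eps)\Q(\psi_r)+E\int_\R\langle b\,\W\psi,\W\psi\rangle(r,\xi)\dx\xi\geq(E-C\sqrt\eps)\|\psi_r\|^2 .$$
For $|r|>R+1$ the same inequality follows from Lemma \ref{far}, the symmetry $\rho\mapsto-\rho$ and $b\geq0$. It remains to integrate in $r$ and to use \eqref{IMS} and \eqref{wick}.
\end{proof}

\begin{proposition}\label{complement}
Let $0<E<F_0(s_1)$. For $\eps$ small, every $\psi\in\De$ which is orthogonal to $\I\F$ for $\langle\cdot,\cdot\rangle_\eps$ satisfies $\Q(\psi)\geq E\|\psi\|_\eps^2$.
\end{proposition}
\begin{proof}
Take $E'\in(E,F_0(s_1))$ and a real $\theta\in C_c^\infty((-\infty,s_1))$ equal to $1$ on $[0,F_0^{-1}(E')]$. The function $\I^*(m_\eps\psi)$ is odd and orthogonal to $\F$, so $\theta(\Ho)$ annihilates it. This reads
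$$\U\theta(\Ho)\U^*\,\big(S\,\Op(w^{[J]})\big)^*\,m_\eps\psi=0 .$$
By Proposition \ref{normal}(i), the operator acting on $\psi$ has a classical symbol with leading term $\zeta e^*$, where $\zeta=\theta\circ F_0^{-1}\circ\mu_1$. Hence $\|\Op(\zeta e^*)\psi\|\leq C\eps\|\psi\|$. We conclude by Lemma \ref{garding} at the energy $E'$.
\end{proof}

\section{Reduction to a function of the harmonic oscillator}\label{S5}

\subsection{Spectral comparison}
We keep the notation of Section \ref{S32} and write $\Lambda_n=\sum_{j=0}^J\eps^jF_j((4n-1)\eps)$, so that $\Lambda f_n=\Lambda_nf_n$.

\begin{proposition}\label{comparison}
For $\eps$ small and $(4n-1)\eps\leq s_0$, we have $|\lambda_n(\eps)-\Lambda_n|\leq C\eps^{J+1}$, and $\lambda_n(\eps)$ lies below the essential spectrum.
\end{proposition}
\begin{proof}
Put $\eta=\eps^{J+1}$ and fix $E\in(F_0(s_0),F_0(s_1))$. Since $F_0'>0$, for $\eps$ small $\Lambda_n$ increases with $n$ as long as $(4n-1)\eps\leq s_1$. Moreover $\Lambda_n\leq F_0(s_0)+C\eps<E$ when $(4n-1)\eps\leq s_0$.

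Taking $\psi=\I f$ in \eqref{q2}, we first get $\|\I f\|_{\mathcal Q}\leq C\|f\|$, and then
$$\Q(\I f)=\langle\Lambda f,f\rangle+O(\eta)\|f\|^2,\qquad\|\I f\|^2_\eps=(1+O(\eta))\|f\|^2,\qquad f\in\F.$$
The test space $\I\,{\rm span}(f_1,\dots,f_n)$ gives $\lambda_n(\eps)\leq\Lambda_n+C\eta$.

Conversely, write $\psi\in\De$ as $\psi=\I f+\psi^\perp$, with $f\in\F$ and $\psi^\perp$ orthogonal to $\I\F$. Since $\Lambda f\in\F$, \eqref{q2} gives $|\Q(\I f,\psi^\perp)|\leq C\eta\|f\|\,\|\psi^\perp\|_{\mathcal Q}$. By Proposition \ref{complement},
$$\Q(\psi)\geq\langle\Lambda f,f\rangle+(1-C\eta)\Q(\psi^\perp)-C\eta\|\psi\|_\eps^2\geq\langle\Lambda f,f\rangle+E\|\psi^\perp\|^2_\eps-C'\eta\|\psi\|_\eps^2 .$$
On the subspace of codimension $n-1$ where $f\perp f_1,\dots,f_{n-1}$, the right-hand side is at least $(\Lambda_n-C''\eta)\|\psi\|^2_\eps$. Hence $\lambda_n(\eps)\geq\Lambda_n-C''\eta$. None of these constants depends on $n$.

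Finally $\I\F$ has finite dimension, so the essential spectrum is contained in $[E,+\infty)$ by Proposition \ref{complement}.
\end{proof}

\subsection{The first eigenvalues}
To identify the coefficients we use, as in \cite{BR15}, a formal series for fixed $n$. With $\rho=\sqrt\eps\,t$ we have
$$\Op(K_\eps)=M_\eps+\eps N_\eps,\qquad N_\eps=m_\eps\big((D_t+t\ell)^2+t^2|a_\eps|^2_{G_\eps}\big).$$
By \eqref{weak}, the eigenvalue equation for the pair $(\eps\gamma,\ f+\eps t^2v)$, where $f=f(t)$ and $\Pi v=0$, is
\begin{equation}\label{fixed}
L_\eps v+(M_\eps+\eps N_\eps-\eps\gamma m_\eps)(f+\eps t^2v)=0 .
\end{equation}

\begin{lemma}\label{low}
For each $n\geq1$, \eqref{fixed} has a formal solution $(\gamma,f,v)=\sum_j\eps^j(\gamma^{(j)},f^{(j)},v^{(j)})$, with $f^{(j)}$ and $v^{(j)}$ odd Schwartz functions of $t$, $f^{(0)}\neq0$ and $\gamma^{(0)}=(4n-1)\kappa$. For every such solution, $\lambda_n(\eps)\sim\eps\sum_j\gamma^{(j)}\eps^j$. Moreover $F_1(0)=0$.
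\end{lemma}
\begin{proof}
We apply $1-\Pi$ and $\eps^{-1}\Pi$ to \eqref{fixed}. No negative power of $\eps$ appears, since $\Pi L_\eps=0$ and $\Pi M_\eps1=0$. At order $j$, the first equation gives $v^{(j)}=i\phi f^{(j)}+\tilde v_j$, where $\phi$ is as in the proof of Lemma \ref{fiber}, $\tilde v_j$ is known from the previous steps, and $\tilde v_0=0$. By the computation which gave \eqref{taylor}, the second equation then becomes
$$(D_t^2+\kappa^2t^2-\gamma^{(0)})f^{(0)}=0,\qquad (D_t^2+\kappa^2t^2-\gamma^{(0)})f^{(j)}=\gamma^{(j)}f^{(0)}+\tilde f_j\quad(j\geq1),$$
where $\tilde f_j$ is a known odd Schwartz function. We take for $f^{(0)}$ the $n$-th odd eigenfunction. The Fredholm alternative provides $\gamma^{(j)}$ and $f^{(j)}$.

Truncate any formal solution after the order $k\geq1$. By \eqref{weight} and \eqref{weak} we obtain $\gamma^{[k]}$ and $\psi_k\in\De\setminus\{0\}$ such that
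$$|\Q(\psi_k,\psi)-\eps\gamma^{[k]}\langle\psi_k,\psi\rangle_\eps|\leq C\eps^{k+1}\|\psi_k\|_\eps\|\psi\|_{\mathcal Q},\qquad\psi\in\De .$$
By the spectral theorem, $\eps\gamma^{[k]}$ is within $O(\eps^{k+1})$ of the spectrum. By Proposition \ref{comparison}, the spectrum in any interval $[0,C\eps]$ consists of a bounded number of eigenvalues
$$\lambda_m(\eps)=\eps\big((4m-1)\kappa+F_1(0)\big)+O(\eps^2).$$
Taking $n=1$, we find $F_1(0)=-4(m-1)\kappa$ for some $m\geq1$. Since $\lambda_1(\eps)\geq0$, we also have $F_1(0)\geq-3\kappa$. Hence $F_1(0)=0$. For any $n$, the eigenvalue close to $\eps\gamma^{[k]}$ is therefore $\lambda_n(\eps)$, and $k$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Proposition \ref{comparison} gives \eqref{BS}, with functions $F_j$ which might depend on $J$ and on the other choices. They do not. Indeed, for $s\in(0,s_0]$, the numbers $F_j(s)$ are the coefficients of the expansion of $\lambda_n(\eps)$ along the sequence $\eps=s/(4n-1)$, $n\to\infty$. So they define smooth functions on $[0,s_*)$. The properties of $F_0$ and $F_1$ come from Lemmas \ref{classical} and \ref{low}. Using \eqref{BS} with $J=1$ and a slightly larger $s_0$, we get
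$$\lambda_{n+1}(\eps)-\lambda_n(\eps)=4\eps F_0'\big((4n-1)\eps\big)+O(\eps^2)>0 .$$
The eigenvalues are thus simple, and Theorem \ref{main} is proved.

For the corollary we set
$$\gamma_{j,n}=\sum_{k=0}^{j+1}\frac{F^{(k)}_{j+1-k}(0)}{k!}\,(4n-1)^k .$$
When $n\eps$ is below a small constant, the estimate follows from \eqref{BS} at order $J+1$ and Taylor's formula. Otherwise it follows from \eqref{BDPR} and $|\gamma_{j,n}|\leq Cn^{j+1}$.

Assume finally that $\omega=-\omega$. Then $\ell$ is odd and $a_\eps(-y)=-a_{-\eps}(y)$. The map $\Gamma v(t,y)=\overline{v(t,-y)}$ satisfies
$$\Gamma L_\eps=L_{-\eps}\Gamma,\qquad\Gamma M_\eps=-M_{-\eps}\Gamma,\qquad\Gamma N_\eps=N_{-\eps}\Gamma .$$
So, if $(\gamma,f,v)(\eps)$ is a formal solution of \eqref{fixed}, then $(\bar\gamma,\bar f,-\Gamma v)(-\eps)$ is another one. By Lemma \ref{low}, both give the expansion of $\lambda_n(\eps)$. Hence $\gamma_{j,n}=(-1)^j\gamma_{j,n}$, which ends the proof.

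\appendix
\section{Spherical magnetic coordinates}\label{A}
Write $\bx=\eps^{-1}\rho\,\sigma$ with $\sigma=c_\eps^{-1/2}(\eps y,1)$. Then
$$|{\rm d}\bx|^2=\eps^{-2}{\rm d}\rho^2+\rho^2\Big(\frac{|{\rm d}y|^2}{c_\eps}-\frac{\eps^2(y\cdot{\rm d}y)^2}{c_\eps^2}\Big).$$
The matrix of the form in parentheses has inverse $G_\eps$ and determinant $c_\eps^{-3}$. The volume element is thus $\eps^{-1}\rho^2m_\eps\dx\rho\dx y$. For the potential we find
$$\bA\cdot{\rm d}\bx=\frac{\rho^2}{2\eps^2}\,\bB\cdot(\sigma\times{\rm d}\sigma)=\frac{\rho^2}{2c_\eps}\big(B_3y^\perp\cdot{\rm d}y-\eps^{-1}{\rm d}\ell\big),$$
so that
$$\bA\cdot{\rm d}\bx+{\rm d}\Big(\frac{\rho^2\ell}{2\eps}\Big)=\eps^{-1}\rho\,\ell\dx\rho+\rho^2a_\eps\cdot{\rm d}y .$$
The potential $\bA$ has no radial component. On each ray, by Hardy's inequality, $u\mapsto\rho u$ is a bijection from $\{u:\ u,u'\in L^2(\R_+,\rho^2{\rm d}\rho)\}$ onto $H^1_0(\R_+)$, and $\int|u'|^2\rho^2\dx\rho=\int|(\rho u)'|^2\dx\rho$. Odd extension identifies $H^1_0(\R_+)$ with the odd part of $H^1(\R)$. Together with the change of gauge in \eqref{change}, this gives \eqref{Q} and its domain.

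\section{Model operators}\label{B}
A symbol is called \emph{classical} if it has an asymptotic expansion $\sum_j\eps^jb_j$ in the space of smooth functions on $\R^2$ which are bounded with all their derivatives. We use the following standard facts (see \cite[Chapters 7 and 8]{DS} and \cite[Chapters 4 and 11]{Zw}).
\begin{enumerate}
\item[(a)] Classical symbols give uniformly bounded operators on $L^2$, and composition is given by $\#$. This also holds for symbols whose values are bounded operators between Hilbert spaces.
\item[(b)] If $F\in C_c^\infty(\R)$, then $F(\Ho)$ has a classical symbol with leading term $F(|X|^2)$, and all its terms are supported in $\{|X|^2\in{\rm supp}\,F\}$. If $b\in C_c^\infty(\R^2,\R)$ and $k\geq0$ is an integer, then $\exp(i\eps^k\Op(b))$ has a classical symbol.
\item[(c)] (Egorov's theorem.) Let $k_t$, $0\leq t\leq1$, be a smooth real Hamiltonian with compact support. Let $\chi$ be its time-one map and $\U$ the time-one propagator of $\Op(k_t)$. If $b$ is classical, then $\U^*\Op(b)\U$ has a classical symbol with leading term $b_0\circ\chi$, and its terms are supported in $\chi^{-1}(\bigcup_j{\rm supp}\,b_j)$. The same holds for $\U\Op(b)\U^*$ with $\chi^{-1}$ in place of $\chi$.
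\end{enumerate}
We also use the isochore Morse lemma of Colin de Verdi\`ere and Vey \cite{CV}: near a non-degenerate minimum, a smooth function on $\R^2$ is a smooth function of $|X|^2$ in suitable local symplectic coordinates.

The next two statements are versions of the well-known normal form behind the Bohr--Sommerfeld rule in a well (see \cite{HR,CGL,CVN}). We include proofs because we must keep track of parity.

\begin{lemma}\label{classical}
The relation $\mathcal A(F_0(s))=\pi s$ defines a smooth diffeomorphism $F_0:[0,s_*)\to[0,E_*)$, and $F_0'(0)=\kappa$. For each $s_2<s_*$ there is an even Hamiltonian $k_t$ with compact support whose time-one map satisfies $\mu_1\circ\chi=F_0(|X|^2)$ for $|X|^2\leq s_2$.
\end{lemma}
\begin{proof}
The isochore Morse lemma gives a symplectic map $\chi$ near $0$, with $\chi(0)=0$, such that $\mu_1\circ\chi=F(|X|^2)$ with $F$ smooth. Comparing areas gives $\mathcal A(F(s))=\pi s$. Comparing Hessian determinants gives $F'(0)=\kappa$, by \eqref{taylor}. For $0<E<E_*$, the level set $\{\mu_1=E\}$ is a single periodic orbit, of period $\mathcal A'(E)>0$. This proves the first assertion. It also shows that $I=F_0^{-1}\circ\mu_1$ is smooth on $\Omega$, and that its Hamiltonian flow $\Phi_I^t$ has minimal period $\pi$ outside the origin, like the flow $\Phi^t$ of $|X|^2$.

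Extend the germ $r\mapsto\chi(r,0)$ to a smooth curve $c:[0,\sqrt{s_*})\to\Omega$ with $I(c(r))=r^2$, and set $\chi(\Phi^t(r,0))=\Phi_I^t(c(r))$. This extends $\chi$ to a diffeomorphism from $\Delta=\{|X|^2<s_*\}$ onto $\Omega$. It conjugates both the Hamiltonians and their flows, so it is symplectic. The map $-{\rm Id}$ commutes with each of the two flows and acts on every non-constant orbit as an involution without fixed point. Hence $\Phi_I^{\pi/2}=-{\rm Id}$ and $\Phi^{\pi/2}=-{\rm Id}$, so $\chi$ is odd.

Let $A_t$ be a smooth path in ${\rm SL}_2(\R)$ from ${\rm d}\chi(0)^{-1}$ to ${\rm Id}$. The maps $\chi_t(X)=t^{-1}A_t\chi(tX)$ form a smooth path of odd symplectic embeddings of $\Delta$, from ${\rm Id}$ to $\chi$. Since $\chi_t(\Delta)$ is simply connected, this path is generated by a Hamiltonian, which is even because its vector field is odd. We multiply this Hamiltonian by $\theta(|\chi_t^{-1}(X)|^2)$, where $\theta\in C_c^\infty((-\infty,s_*))$ is real and equals $1$ near $[0,s_2]$. This gives $k_t$.
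\end{proof}

Below, each $F_j$ is extended from $[0,s_2]$ to a real function of $C_c^\infty(\R)$.

\begin{proposition}\label{normal}
Let $s_2<s_*$, $J\geq1$ and $\Omega'=\{\mu_1<F_0(s_2)\}$. Let $P$ have a real, even, classical symbol whose leading term equals $\mu_1$ on $\overline{\Omega'}$. There exist smooth real functions $F_1,\dots,F_J$ and a unitary operator $\U$ on $L^2(\R)$, preserving parity, such that for all $\theta\in C_c^\infty((-\infty,s_2))$:
\begin{enumerate}
\item[(i)] $\U\theta(\Ho)\U^*$ has a classical symbol, all the terms of which are supported in $\Omega'$, and its leading term is $\theta\circ F_0^{-1}\circ\mu_1$;
\item[(ii)] $\big\|\big(P\,\U-\U\sum_{j=0}^J\eps^jF_j(\Ho)\big)\theta(\Ho)\big\|=O(\eps^{J+1})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct by induction on $j\geq1$ a unitary operator $\U_j$, preserving parity, such that
$$\U_j^*P\,\U_j-\sum_{k<j}\eps^kF_k(\Ho)$$
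has a classical symbol whose terms of order less than $j$ vanish on $\Delta'=\{|X|^2\leq s_2\}$. By (b), (c) and Lemma \ref{classical}, we can take for $\U_1$ the propagator of $\Op(k_t)$.

Given $\U_j$, let $q$ be the term of order $j$ of this symbol. It is real and even. Its angular mean is smooth and radial, so it can be written $F_j(|X|^2)$ with $F_j$ smooth. Near $\Delta'$ we set
$$\tilde q=q-F_j(|X|^2),\qquad b=-\frac1{\pi F_0'(|X|^2)}\int_0^\pi t\;\tilde q\circ\Phi^t\dx t .$$
The function $b$ is smooth, real and even. An integration by parts in $t$ gives $\{F_0(|X|^2),b\}=-\tilde q$, where $\{f,g\}=\partial_\xi f\,\partial_\rho g-\partial_\rho f\,\partial_\xi g$. We cut $b$ off radially outside $\Delta'$ and put $\U_{j+1}=\U_j\exp(i\eps^{j-1}\Op(b))$. This conjugation does not change the terms of order less than $j$ of the symbol of $\U_j^*P\,\U_j$. On $\Delta'$, it adds $\{F_0(|X|^2),b\}$ to the term of order $j$. The induction step follows.

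Take $\U=\U_{J+1}$. Assertion (ii) follows from (a) and (b). Conjugation by the exponential factors does not change the leading term of a classical symbol, and does not enlarge the union of the supports of its terms. So (i) follows from (b) and (c).
\end{proof}

\end{document}
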